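# A short proof of Zilber's theorem on canonical structures with pseudo-exponentiation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Complex exponentiation can be viewed as a map between two separate copies of the complex field. In [Z1] Zilber introduced abstract counterparts $(D,\mathrm{ex},R)$ of this two-sorted structure. They satisfy an inequality of Schanuel type, which yields a dimension $\partial$ and a closure operator $\mathrm{cl}$. Among the exponentially-algebraically closed structures he singled out the *canonical* ones, which are constructible q-prime over a $\partial$-independent set $C$. Let $\lambda=|C|$ and let $\kappa$ be the cardinality of the kernel. His main theorem, Theorem 2 both there and here, says the following.

*All bases of a canonical structure have cardinality $\lambda$. Every permutation of $C$ is elementary, and extends to an automorphism if the kernel is compact. The closure of a finite set has cardinality at most $\kappa$. If $\lambda>\kappa$, every definable subset has cardinality $\lambda$ or at most $\kappa$.*

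For a cyclic kernel the last clause is quasi-minimality in the sense of [Z1]. We give a short proof of the whole theorem, and reprove on the way Zilber's axiomatization of exponential-algebraic closedness (Theorem 1). The existence of canonical structures is a separate statement, which we neither use nor reprove.

The argument in [Z1] develops a theory of prime models. It needs projection and transitivity properties of q-atoms (Lemmas 4.7–4.10), then the existence of q-prime structures (Proposition 4), then their uniqueness for compact kernels (Proposition 5). We replace this theory by one back-and-forth argument, valid for every kernel, and one count:

*The minimal extensions of a full strong subspace are independent, and only countably many of them have a given isomorphism type.*

A closure is obtained in $\omega$ layers, each generated by all minimal extensions of the previous one. The count bounds the size of the layers. It also lets us extend an automorphism from one layer to the next by matching minimal extensions.

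Later work, beginning with [Z2], turned to one-sorted fields and made the countability of closures an axiom. The closest modern treatment is that of Bays and Kirby [BK]. It uses Fraïssé amalgamation, the excellence theorem of [BHHKK] and, when generic solutions are not postulated, a weak Zilber–Pink theorem. It yields more in its own setting, notably categoricity, but it requires a countable kernel. We need none of these tools. Our only outside ingredients are elementary algebraic geometry, classical Kummer theory, and the fact that back-and-forth systems preserve $L_{\infty\omega}$-formulas.

Sections 2 and 3 consist of known arguments, shortened and proved in full. The predimension calculus comes from [H]. Lemma 2.3 is Voloch's argument from [Z1]; see also [BGH]. Lemmas 3.1–3.3 adapt Lemmas 3.9, 4.4, 4.5 and Proposition 3 of [Z1], and observation (3) below is used in [K2]. Minimal extensions correspond to the simply algebraic extensions of [H] and the simple extensions of [K1]. Our layers imitate the socle series of a module and resemble the strata of [BV]. Proposition 2 is an analogue of Shelah's theorem that prime models of totally transcendental theories contain no uncountable indiscernible set [Sh].

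## 2 Definitions and notation

A **structure** is a field $D$ of characteristic zero with a homomorphism $\mathrm{ex}:(D,+)\to R^\times$, where $R$ is a field. We assume that $\mathrm{ex}(D)$ generates $R$ and contains the group $\mu$ of all roots of unity of the algebraic closure of $R$. The kernel is $K$, and $\kappa=|K|$, an infinite cardinal. The language has the vector space operations over $\mathbb Q$, constants for $K$, and predicates for polynomial equations over the prime field in $x$ and in $\mathrm{ex}\,x$.

**Notation.** *Subspace* and *independent* refer to the $\mathbb Q$-linear structure of $D$. Small letters may denote finite tuples. For a subspace $A$ put $A\langle b\rangle=A+\mathrm{span}_{\mathbb Q}(b)$, and let $D_A$ and $R_A$ be the fields generated by $A$ and $\mathrm{ex}(A)$. For $B=A\langle b\rangle$ put
$$\delta(B/A)=\delta(b/A)=\mathrm{td}(b/D_A)+\mathrm{td}(\mathrm{ex}\,b/R_A)-\dim_{\mathbb Q}(B/A).$$
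Writing $\delta(B/A)$ presupposes that $B/A$ has finite dimension. The function $\delta$ is additive in towers. Since transcendence degrees can only drop when the base grows,
$$\delta(B+N/N)\le\delta(B/B\cap N).\tag{1}$$
Also $\delta(b/N)=\delta(b/N_0)$ for all subspaces $N_0\subseteq N$ containing a suitable finite set.

**Definition.** $A$ is **strong**, written $A\le D$, if $\delta(b/A)\ge0$ for all $b$. The class $\mathcal S(K)$ consists of the structures with kernel $K$ in which $0$ is strong. We work in this class.

By (1) the relation $\le$ is transitive. Directed unions of strong subspaces are strong. If $A\subseteq N$ are strong, every finite subset of $N$ lies in a strong subspace of $N$ of finite dimension over $A$: minimize $\delta(\,\cdot\,/A)$ among the candidates.

**Lemma 2.1.** *Let $A\subseteq N$ be strong and $\delta(B/A)=0$. Then $\delta(B+N/N)=\delta(B\cap N/A)=0$, and $B$, $B+N$, $B\cap N$ are strong.*

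**Proof.** We have $0\le\delta(B+N/N)\le\delta(B/B\cap N)=-\delta(B\cap N/A)\le0$. By additivity, an extension of predimension zero of a strong subspace is strong. $\square$

For finite $X$ let $\partial(X)$ be the least $\delta(B/0)$ with $X\subseteq B$. By (1) it can be computed inside any strong subspace containing $X$, and it is submodular. It is monotone and grows by at most one when a point is added. So it is the rank function of a pregeometry $\mathrm{cl}$. For strong $A$,
$$\mathrm{cl}(A)=\bigcup\{B:\ \delta(B/A)=0\}.\tag{2}$$
For finite-dimensional $A$ this is the definition. The general case follows by Lemma 2.1, since $A$ is the directed union of its finite-dimensional strong subspaces. A $\partial$-independent set spans a strong subspace, because $\delta(X/0)\le|X|$ for finite $X$.

**Definition.** A **pair** over $A$ is $(V,W)$, where $V\subseteq\mathbb A^n$ is a variety irreducible over $D_A$ and $W\subseteq\mathbb G_m^n$ is a variety irreducible over $R_A$. A **solution** is a tuple $b\in V$ with $\mathrm{ex}\,b\in W$. The **locus** of $b$ over $A$ is the smallest pair over $A$ that it solves. From $\delta\ge0$ we get:

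(3) *If $A$ is strong and $\dim V+\dim W=n$, every solution independent over $A$ has locus $(V,W)$.*

Let $x,y$ be generic points of $V,W$. The pair is **free** if $m\cdot x\notin A$ and $y^m\notin\mathrm{ex}(A)$ for all nonzero $m\in\mathbb Z^n$. It is **normal** if $\dim MV+\dim W^M\ge\mathrm{rk}\,M$ for every integer matrix $M$ with $n$ columns. Here $M$ acts linearly on $V$ and by monomials on $W$.

A subspace $F\supseteq K$ is **full** if $F$ and $\mathrm{ex}(F)\cup\{0\}$ are algebraically closed fields. Over a full strong subspace, the locus of an independent tuple is free and normal.

A **system** over $A$ is a finite set of polynomial equations and inequations, either in $x$ over $D_A$ or in some $\mathrm{ex}(x/l)$ over $R_A$. A substitution $x=Mx'+a$, with $M$ rational and $a$ in $A$, turns systems into systems.

**Lemma 2.2.** *Let $\mathrm{ex}$ be given only on a subspace $A$ of a field of characteristic zero, with $\mu\subseteq\mathrm{ex}(A)$. Then $A$ is strong in a full structure with the same kernel.*

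**Proof.** Given $x\notin A$ algebraic over $D_A$, take a new transcendental $y$. Given a nonzero $y\notin\mathrm{ex}(A)$ algebraic over $R_A$, take a new transcendental $x$. In either case let the $\mathrm{ex}(x/l)$ be a coherent system of roots of $y$. Then $\delta(x/A)=0$. No positive power of $y$ lies in $\mathrm{ex}(A)$, a divisible group containing $\mu$, so the kernel does not grow. Treat all such elements in turn, and repeat $\omega$ times. $\square$

**Definition.** A pair $(V,W)$ over $A$ is **Kummer-generic** if the preimage $[l]^{-1}W$ under the $l$-th power map is irreducible over $R_A$ for every $l$. We use the same term for an independent tuple with such a locus.

**Lemma 2.3.** *Let $A$ have finite dimension over a full subspace $F$, and let $b$ be independent over $A$. Then $b/m$ is Kummer-generic over $A$ for some integer $m\ge1$.*

**Proof.** Let $a$ be a basis of $A$ over $F$. Put
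$$U=\mathrm{span}(a,b),\qquad L=R_F(\mathrm{ex}\,a,\mathrm{ex}\,b),\qquad \Lambda=\{x\in U:\mathrm{ex}\,x\in L\}.$$
The map $\mathrm{ex}$ embeds $\Lambda$ in $L^\times/R_F^\times$. This group is free abelian, since it embeds in the divisor group of a normal projective model of $L/R_F$. As $\Lambda$ has finite rank, it is finitely generated. Choose $b'=b/m$ with $\Lambda\subseteq\mathrm{span}(a)+\mathbb Zb'$.

By Kummer theory, for every character $\chi:U/\Lambda\to\mu$ the map $\mathrm{ex}\,x\mapsto\chi(x)\,\mathrm{ex}\,x$ defines an automorphism of $L(\mathrm{ex}\,U)$ over $L$. (In characteristic $p$, the $p$-part of $U/\Lambda$ is killed by $\chi$ and contributes a purely inseparable extension.) Given a tuple $\zeta$ of $l$-th roots of unity, there is such a $\chi$ which is trivial on $\mathrm{span}(a)$ and sends $b'/l$ to $\zeta$. So the locus of $\mathrm{ex}(b'/l)$ over $R_A$ is stable under every such $\zeta$. It maps onto the locus $W$ of $\mathrm{ex}\,b'$, and hence equals $[l]^{-1}W$. $\square$

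**Definition.** Let $V$ and $W_l$ be the loci of $a$ over $D_A$ and of $\mathrm{ex}(a/l)$ over $R_A$. An **almost finite type** of $a$ over $A$ consists of the conditions $x\in V$ and $\mathrm{ex}(x/l)\in W_l$ for all $l\ge1$, together with finitely many inequations over $A$, in $x$ or in $\mathrm{ex}\,x$, that hold for $a$.

**Corollary 1.** *Over a full subspace $F$, an almost finite type of $a$ follows from a system solved by $a$.*

**Proof.** Take a subtuple of $a$ which is a basis of $F\langle a\rangle$ over $F$. Dividing it by a suitable $m$, we get a Kummer-generic $b$ with $a=Mb+e$, where $M$ is integral and $e$ is in $F$. Suppose that $a'\in V$ and $\mathrm{ex}(a'/m)\in W_m$. Then $a'=Mb'+e$, with $\mathrm{ex}\,b'$ in the locus of $\mathrm{ex}\,b$. So $\mathrm{ex}(b'/l)$ is in the locus of $\mathrm{ex}(b/l)$, and $\mathrm{ex}(a'/l)\in W_l$, for every $l$. $\square$

## 3 Exponentially-algebraically closed structures

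**Definition.** $D\in\mathcal S(K)$ is **exponentially-algebraically closed** (e.a.c.) if, whenever $D\le D'\in\mathcal S(K)$, every almost finite type over $D$ of a tuple from $D'$ has a solution in $D$.

**Theorem 1.** *$D$ is e.a.c. if and only if every free normal pair $(V,W)$ over $D$ has a solution in $D$. In that case $D$ is full, and the solution can be chosen to avoid given proper closed subsets of $V$ and $W$.*

**Proof.** Let $D$ be e.a.c., and let $x,y$ be generic points of $V,W$. Extend $\mathrm{ex}$ to $D\langle x\rangle$ by a coherent system of roots of $y$. By freeness this is well defined and has kernel $K$. By normality $D\le D\langle x\rangle$. Lemma 2.2 and the definition now give a solution in $D$ avoiding the given subsets.

Conversely, suppose that free normal pairs have solutions. Then $D$ is full. Indeed, an algebraic $x\notin D$, or a nonzero algebraic $y\notin\mathrm{ex}(D)$, would give a free normal pair $(\mathrm{locus}(x),\mathbb G_m)$ or $(\mathbb A^1,\mathrm{locus}(y))$ without a solution.

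By Corollary 1 it remains to solve in $D$ a system that is solvable in some $D'\ge D$. We may take $D'$ full. Replace inequations $p(x)\ne0$ and $q(\mathrm{ex}\,x)\ne0$ by equations $p(x)z=1$ and $q(\mathrm{ex}\,x)=\mathrm{ex}\,z'$ in new unknowns. Write a solution in $D'$ as $Mu+e$, with $u$ independent over $D$ and $e$ in $D$. After dividing $u$ by an integer, the equations become equations in $u$ and $\mathrm{ex}\,u$. The locus of $u$ over $D$ is free and normal, so it has a solution $u'$ in $D$. Then $Mu'+e$ solves the system. $\square$

From now on $D$ is e.a.c. and, as in [Z1, §4], $R$ has characteristic zero.

**Definition.** For an element $u\notin A$, the extension $A\langle u\rangle$ is a **step** if $u$ is algebraic over $D_A$ or $\mathrm{ex}\,u$ is algebraic over $R_A$. Let $\mathrm{ecl}(A)$ be the least full subspace containing $A$.

The subspace $\mathrm{ecl}(A)$ is the union of a continuous chain of steps starting at $A$, and any finite subset of it is reached in finitely many steps. A step over a strong subspace has predimension zero. So for strong $A$, the subspace $\mathrm{ecl}(A)$ is strong and lies in $\mathrm{cl}(A)$. Its cardinality is at most $|A|+\kappa$.

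**Notation.** Put $H=\mathrm{ecl}(0)$. From now on, subspaces contain $H$. A subspace is **small** if it has finite dimension over $H$. By Lemma 2.1, $H\langle X\rangle$ is strong for every $\partial$-independent $X$.

An **isomorphism** $f:A\to A'$ is a linear bijection, fixing $H$ pointwise, such that $x\mapsto f(x)$ and $\mathrm{ex}\,x\mapsto\mathrm{ex}\,f(x)$ extend to field isomorphisms $D_A\to D_{A'}$ and $R_A\to R_{A'}$. It carries a pair $P$ or a system $\Sigma$ over $A$ to $P^f$ or $\Sigma^f$ over $A'$.

(4) *If $b$ is Kummer-generic over $A$ with locus $P$, and $b'$ has locus $P^f$ over $A'$, then $f$ extends by $b\mapsto b'$.*

Indeed, for $P=(V,W)$, the points $\mathrm{ex}(b/l)$ and $\mathrm{ex}(b'/l)$ are generic in the irreducible varieties $[l]^{-1}W$ and $[l]^{-1}W^f$.

The kernel is **compact** if it is an algebraically compact group. Then $K\to\varprojlim K/lK$ is onto. Since $k\mapsto\mathrm{ex}(k/l)$ identifies $K/lK$ with the $l$-th roots of unity, every coherent system of roots in $R^\times$ then has the form $(\mathrm{ex}(x/l))_l$.

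**Lemma 3.1.** *Let $f:A\to A'$ be an isomorphism of strong subspaces. If $A$ is small or $K$ is compact, then $f$ extends to any step $A\langle u\rangle$, and the image is a step over $A'$.*

**Proof.** In the locus $P=(V,W)$ of $u$, one variety is finite and the other is the whole line or torus. As $D$ is full, $P^f$ has solutions. None lies in $A'$, for a solution of $P$ in $A$ would force $u\in A+K=A$. By (3), they all have locus $P^f$.

If $W=\mathbb G_m$, then $u$ is Kummer-generic. If $A$ is small, we may assume this by Lemma 2.3. In both cases (4) applies. Otherwise $W$ is finite and $K$ is compact. Extend $R_A\to R_{A'}$ to an embedding $\sigma$ of the algebraic extension $R_{A\langle u\rangle}$ into $R$. Send $u$ to an element $u'$ with $\mathrm{ex}(u'/l)=\sigma(\mathrm{ex}(u/l))$ for all $l$. $\square$

**Lemma 3.2.** *Let $f:A\to A'$ be an isomorphism of small strong subspaces. If a system $\Sigma$ over $A$ has a solution in $D$, so does $\Sigma^f$.*

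**Proof.** Let $b$ be a solution. Extending $f$ finitely often by Lemma 3.1, we may assume that $A\langle b\rangle$ contains no step over $A$. After a substitution, we may also assume that $b$ is independent over $A$ and that $\Sigma$ involves only $x$ and $\mathrm{ex}\,x$.

Take the loci of $b$ and $\mathrm{ex}\,b$ over the algebraic closures of $D_A$ and $R_A$. As a pair over $D$ they are free, because there are no steps, and normal, because $A$ is strong. Extend the two field isomorphisms to the algebraic closures. The image pair is again free and normal. The equations of $\Sigma^f$ hold on it, and the inequations remove proper closed subsets. Apply Theorem 1. $\square$

**Lemma 3.3.** *Let $F$ be full and strong. Let $b$ be independent over $F$, with $\delta(b/F)>0$ and $d=\mathrm{td}(b/F)\ge2$. Then every system over $F$ solved by $b$ has a solution $b'$ with $\mathrm{td}(b'/F)<d$.*

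**Proof.** After scaling $b$, the system involves only $x$ and $\mathrm{ex}\,x$. Let $(V,W)$ be the locus of $b=(b_1,\dots,b_n)$ over $F$. Let $k\subseteq F$ be a finitely generated field over which $V$ and the conditions on $x$ are defined. The field $F$ has infinite transcendence degree, since logarithms of the primes are algebraically independent by $\delta\ge0$.

Take $t_1,\dots,t_n$ algebraically independent over $k(b)$, and put $t_0=\sum t_ib_i$. Suppose that $k\subseteq k'\subseteq k(b)$ and that $b$ is not algebraic over $k'$. A nonzero derivation of $k(b)$ over $k'$, extended so as to kill $t_1,\dots,t_n$, does not kill $t_0$. So $t=(t_0,\dots,t_n)$ is algebraically independent over $k'$. Using this for $k'=k$, and for $k'=k(Mb)$ when $\dim MV<d$, we get
$$\mathrm{td}(Mb/k(t))=\min(\dim MV,\ d-1)$$
for every integer matrix $M$.

Take the locus of $b$ over the algebraic closure of $k(t)$, and move it by a $k$-embedding of that field into $F$. The result is a variety $V_1\subseteq V$ of dimension $d-1$, contained in no proper $k$-subvariety of $V$. The pair $(V_1,W)$ is free, as $d\ge2$. It is also normal, since either $\dim MV_1=\dim MV$, or
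$$\dim MV_1+\dim W^M\ge(d-1)+\dim W-(n-\mathrm{rk}\,M)\ge\mathrm{rk}\,M.$$
Theorem 1 gives a solution of this pair satisfying the inequations of the system. $\square$

## 4 Canonical structures

**Definition.** A tuple $a$ is **q-atomic** over a strong subspace $N$ if it has an almost finite type over $N$ all of whose solutions in $D$ have the same locus over $N$ as $a$. (In [Z1] this is also required of solutions in strong extensions of $D$. We do not need that.)

Let $C$ be $\partial$-independent and $E=\mathrm{ecl}(C)$. The e.a.c. structure $D$ is **constructible q-prime over $C$** if:

(A) every tuple $a$ with $E\langle a\rangle$ strong is q-atomic over $E$;

(B) $D$ is the union of a continuous well-ordered chain of strong subspaces $E_j$, where $E_0=E$, $E_{j+1}=E_j\langle a_j\rangle$, and $a_j$ is q-atomic over $E_j$.

We assume this for the rest of the paper.

**Remark.** Let $a$ be q-atomic over $N$. By Corollary 1, applied over $\mathrm{ecl}(N)$, it solves a system over $\mathrm{ecl}(N)$ all of whose solutions have the same locus over $N$. We say that this system **isolates** $a$ over $N$. In particular, its solutions satisfy exactly the same linear relations over $N$ as $a$.

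**Lemma 4.1.** $D=\mathrm{cl}(C)$.

**Proof.** Suppose that $x\notin\mathrm{cl}(C)=\mathrm{cl}(E)$. Then $\mathrm{ex}\,x$ is transcendental over $R_E$. Choose $x'$ with $\mathrm{ex}\,x'=\mathrm{ex}\,x+1$; then $x,x'$ are independent over $E$. By (2), $\delta(x,x'/E)>0$, so $\mathrm{td}(x,x'/E)=2$. Extend $(x,x')$ to a tuple $b$ independent over $E$ with $E\langle b\rangle$ strong. Again $\delta(b/E)>0$. By (A) some system over $E$ isolates $b$, contrary to Lemma 3.3. $\square$

**Definition.** A subspace $A$ is **good** if $\delta(A/H\langle X\rangle)=0$ for some finite $X\subseteq C$. Let $\mathcal I$ be the set of isomorphisms $f:A\to A'$ of good subspaces with $f(A\cap C)=A'\cap C$.

A good subspace is small and strong, lies in $\mathrm{cl}(X)$, and meets $C$ in $X$. Every finite set lies in a good subspace, by (2) and Lemmas 2.1 and 4.1. The set $\mathcal I$ contains the identity of $H$ and is closed under inverses.

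**Proposition 1.** *Let $f:A\to A'$ belong to $\mathcal I$.*

*(i) For $c\in C\setminus A$ and $c'\in C\setminus A'$, the map $f$ extends within $\mathcal I$ by $c\mapsto c'$.*

*(ii) For every $d\in D$, the map $f$ extends within $\mathcal I$ to a map defined at $d$.*

*Hence the members of $\mathcal I$ preserve all $L_{\infty\omega}$-formulas, even with a predicate for $C$.*

**Proof.** (i) By (2), both $c$ and $c'$ have locus $(\mathbb A^1,\mathbb G_m)$, so (4) applies. The new domain and range are good by Lemma 2.1.

(ii) By (i) and Lemma 3.1, we can enlarge $A$ inside $A+E$, extending $f$ within $\mathcal I$, so as to include any finite subset of $A+E$.

Write $A+E=E\langle a\rangle$ with $a$ in $A$. This subspace is strong. By Lemma 4.1 there is a tuple $b$ independent over it with $\delta(b/A+E)=0$ and $d\in E\langle a,b\rangle$. By (A), some system over $E$ isolates $(a,b)$. Substituting $a$, we get a system $\Sigma$ over $A+E$, solved by $b$, all of whose solutions are independent over $A+E$.

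Enlarge $A$ so that $\Sigma$ is over $A$, $d\in A\langle b\rangle$ and $\delta(b/A)=0$. Scale $b$ to be Kummer-generic over $A$, rewriting $\Sigma$ accordingly. Add to $\Sigma$ the equations of the locus $P$ of $b$ over $A$.

By Lemma 3.2, $\Sigma^f$ has a solution $b'$. Suppose that $m\cdot b'=f(e)$ with $m\ne0$ and $e\in A$. Then Lemma 3.2 for $f^{-1}$ gives a solution of $\Sigma$ with $m\cdot x=e$, which is impossible. So $b'$ is independent over $A'$. By (3) it has locus $P^f$, and by (4) $f$ extends by $b\mapsto b'$. Both extensions have predimension zero, so the new map is in $\mathcal I$. $\square$

## 5 Minimal extensions in canonical structures

**Definition.** An extension $B\supsetneq A$ of a strong subspace is **minimal** if $\delta(B/A)=0$ and $\delta(B'/A)>0$ whenever $A\subsetneq B'\subsetneq B$. This depends only on the locus of a basis of $B$ over $A$.

Let $F$ be full and strong, and let $(V,W)$ be the locus of a basis $b$ of a minimal extension of $F$, of length $n$. Both varieties have positive dimension because $F$ is full. Hence $n=\dim V+\dim W\ge2$.

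Moreover, *the stabilizer of $W$ in $\mathbb G_m^n$ is finite.* Otherwise it contains a torus of dimension $s>0$. Choose an integer matrix $M$ of rank $n-s$ killing this torus. Then
$$\delta(Mb/F)\le\dim V+(\dim W-s)-(n-s)=0.$$
Minimality forces $s=n$, so $\dim V=0$, a contradiction.

**Lemma 5.1.** *Let $b_1,\dots,b_r$ be bases of distinct minimal extensions of $F$. Let $A\subseteq F$ be strong with $\delta(b_i/A)=0$ for all $i$. Let $N\supseteq A$ be strong with $b_i\not\subseteq N$ for all $i$. Then the concatenation $(b_1,\dots,b_r)$ is independent over $N$.*

**Proof.** Since $\delta(b_i/A)=\delta(b_i/F)$, neither $b_i$ nor $\mathrm{ex}\,b_i$ loses transcendence degree when the base grows from $A$ to $F$. Hence $\delta(Mb_i/A)=\delta(Mb_i/F)$ for all $M$, and $A\langle b_i\rangle$ is minimal over $A$. By Lemma 2.1, $N\cap A\langle b_i\rangle=A$. This proves the case $r=1$. Also $\delta(b_i/N)=0$, so no transcendence degree is lost over $N$ either.

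Take a counterexample with $r$ least. Replacing $N$ by the strong subspace $N\langle b_3,\dots,b_r\rangle$, we may assume $r=2$. The case $r=1$, applied over $N\langle b_1\rangle$ and over $N\langle b_2\rangle$, shows that these two subspaces coincide. After a rational change of the basis $b_2$, we therefore have $b_1=b_2+e$ with $e$ in $N$.

Let $W_i$ be the locus of $\mathrm{ex}\,b_i$ over the algebraic closure of $R_A$. By the first paragraph it is also the locus over $R_F$ and over the algebraic closure of $R_N$. Hence $W_1=\mathrm{ex}(e)\,W_2$. The set of $t$ with $W_1=tW_2$ is finite and is defined over the algebraically closed field $R_F$. So $\mathrm{ex}\,e$ is in $R_F$, and $e$ is in $F$. Then $F\langle b_1\rangle=F\langle b_2\rangle$, a contradiction. $\square$

**Notation.** For a Kummer-generic pair $P$ over $F$, let $\mathcal M(P)$ be the set of minimal extensions of $F$ having a basis with locus $P$. By Lemma 2.3 and (4), the nonempty sets $\mathcal M(P)$ are exactly the isomorphism classes over $F$ of minimal extensions.

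**Proposition 2.** *Each $\mathcal M(P)$ is countable.*

**Proof.** Choose one basis with locus $P$ for each member, and suppose that the resulting set $\mathcal B$ is uncountable. Take a small strong subspace of $F$ over which $P$ is defined, and a good subspace $A$ containing it. By Lemma 5.1:

(5) *For strong $N\supseteq A$, the members of $\mathcal B$ not contained in $N$ are jointly independent over $N$.*

So a finite-dimensional extension of $N$ contains only finitely many new members. A one-dimensional extension contains none, since $n\ge2$. In particular $\mathrm{ecl}(N)$ contains none.

Put $N_j=A+E_j$, which is strong by Lemma 2.1. The small subspace $A$ contains only finitely many members, because they are jointly independent over $F\supseteq H$. The same holds for $N_0$, which is reached from $A$ through strong subspaces by adding one element at a time: first the elements of $C$, then steps.

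Every other $b\in\mathcal B$ has an index $j(b)$ with $b\subseteq N_{j(b)+1}$ and $b\not\subseteq N_{j(b)}$. The map $b\mapsto j(b)$ is finite-to-one. Fix a countable set of representatives for $A/H$, and choose a tuple $s(b)$ of representatives with $b-s(b)\subseteq E_{j(b)+1}$. Some value $s$ is taken uncountably often. Among the members with this value, choose $b$ whose index $j=j(b)$ exceeds the indices of infinitely many others. Then
$$b=s+Ma_j+e\quad\text{with $M$ rational and $e$ in $E_j$},$$
while $b'-s\subseteq E_j$ for infinitely many $b'\in\mathcal B$.

By (B), some system $\Sigma$ over $\mathrm{ecl}(E_j)$ isolates $a_j$ over $E_j$. Choose a small strong $A_1\subseteq\mathrm{ecl}(N_j)$ which contains $A$ and $e$ and over which $\Sigma$ is defined. It does not contain $b$. Being small, it also fails to contain one of the above tuples $b'$. The pair $P$ remains irreducible and Kummer-generic over $A_1$, because the fields of $F$ are algebraically closed. By (5), (3) and (4), the map $b\mapsto b'$ is an isomorphism over $A_1$ between the small strong subspaces $A_1\langle b\rangle$ and $A_1\langle b'\rangle$.

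The system consisting of $\Sigma(x)$ and $s+Mx+e=b$ is solved by $a_j$. By Lemma 3.2, $\Sigma$ has a solution $a'$ with $s+Ma'+e=b'$. Thus $Ma'\subseteq E_j$. By isolation $Ma_j\subseteq E_j$, so $b\subseteq N_j$, a contradiction. $\square$

**Definition.** The **layers** over $X\subseteq C$ are
$$F_0=\mathrm{ecl}(X),\qquad F_{r+1}=\mathrm{ecl}(S_r),$$
where $S_r$ is the sum of $F_r$ and all its minimal extensions. These subspaces are strong by Lemma 2.1.

**Lemma 5.2.** $\mathrm{cl}(X)=\bigcup_{r<\omega}F_r$.

**Proof.** The union $F$ is full and strong, and lies in $\mathrm{cl}(X)$. If $F\ne\mathrm{cl}(X)$, then by (2) it has a minimal extension, with basis $b$ say. The locus of $b$ over $F$ is defined over some $F_r$. Then $F_r\langle b\rangle$ is minimal over $F_r$, so $b\subseteq F_{r+1}$, a contradiction. $\square$

**Theorem 2.** *Let $D$ be constructible q-prime over a $\partial$-independent set $C$ of cardinality $\lambda$, and let $\kappa=|K|$.*

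*(i) Every maximal $\partial$-independent subset of $D$ has cardinality $\lambda$.*

*(ii) Every permutation $g$ of $C$ is elementary. If $K$ is compact, $g$ extends to an automorphism of $D$.*

*(iii) $|\mathrm{cl}(S)|\le\kappa$ for every finite $S\subseteq D$.*

*(iv) If $\lambda>\kappa$, every subset of $D$ definable with parameters has cardinality $\lambda$ or at most $\kappa$.*

**Proof.** (i) By Lemma 4.1, $C$ is a basis of the pregeometry.

(iii) We have $S\subseteq\mathrm{cl}(X)$ for some finite $X\subseteq C$. Consider the layers over $X$. We know that $|F_0|\le\kappa$. If $|F_r|\le\kappa$, there are at most $\kappa$ pairs over $F_r$. By Proposition 2 there are then at most $\kappa$ minimal extensions, so $|F_{r+1}|\le\kappa$. Apply Lemma 5.2.

(iv) By (iii) and Lemma 4.1, $|D|=\lambda$. Let $Z$ be definable over a good subspace $A$, with $|Z|>\kappa$. By (iii) there is $z\in Z\setminus\mathrm{cl}(A\cap C)$. Adding elements of $C$ one at a time, we find a finite $Y$ with $A\cap C\subseteq Y\subseteq C$, and $c\in C$, such that $z\in\mathrm{cl}(Yc)\setminus\mathrm{cl}(Y)$.

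Let $c'\in C\setminus Y$. By Proposition 1, the identity of $A\langle Y\rangle$ extends to some $f\in\mathcal I$ which sends $c$ to $c'$ and is defined at $z$. This map is elementary. It also preserves $\partial$, being an isomorphism of strong subspaces. So $Z$ meets $\mathrm{cl}(Yc')\setminus\mathrm{cl}(Y)$. By exchange these $\lambda$ sets are pairwise disjoint, and hence $|Z|=\lambda$.

(ii) By Proposition 1(i), every finite restriction of $g$ extends to a member of $\mathcal I$. So $g$ is elementary, and it extends linearly to an automorphism of $H\langle C\rangle$.

Let $K$ be compact. An automorphism of a strong subspace $A$ extends to an automorphism of $\mathrm{ecl}(A)$. Indeed, we can apply Lemma 3.1 along a chain of steps, and the image is full and is obtained from $A$ by steps. Now consider the layers over $C$, whose union is $D$. It suffices to show that an automorphism $h$ of $F=F_r$ extending $g$ extends to an automorphism of $S_r$.

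**Claim.** $|\mathcal M(P)|=|\mathcal M(P^h)|$ *for every Kummer-generic pair $P$ over $F$.*

Linear and algebraic dependence over an $L_{\infty\omega}$-definable subspace are $L_{\infty\omega}$-definable, in both fields. Hence so are its $\mathrm{ecl}$ and the sum of its minimal extensions. By induction, $F$ is $L_{\infty\omega}$-definable from the predicate $C$.

Take a good subspace containing a small subspace of $F$ over which $P$ is defined. Its intersection $A$ with $F$ is good by Lemma 2.1, and $h|_A\in\mathcal I$. Let $b_1,\dots,b_k$ be bases with locus $P$ of distinct members of $\mathcal M(P)$. They are jointly independent over $F$ by Lemma 5.1. Extend $h|_A$ to some $f\in\mathcal I$ defined on them. The tuples $f(b_i)$ solve $P^h$, and they are jointly independent over $F$ by Proposition 1. By (3) they span $k$ distinct members of $\mathcal M(P^h)$. The same argument applies to $h^{-1}$. Both sets are countable by Proposition 2, so the Claim follows.

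The assignment $\mathcal M(P)\mapsto\mathcal M(P^h)$ thus permutes the isomorphism classes of minimal extensions and preserves their sizes. By (4), we can choose a permutation $B\mapsto B^*$ of the minimal extensions and isomorphisms $h_B:B\to B^*$ extending $h$. By Lemma 5.1, $S_r/F$ is the direct sum of the spaces $B/F$. So the maps $h_B$ combine to a linear bijection of $S_r$.

To see that this is an isomorphism, take Kummer-generic bases of finitely many distinct minimal extensions. The product of their loci is irreducible and Kummer-generic, since $D_F$ and $R_F$ are algebraically closed. By (3) this product is the locus of their concatenation. The same holds for their images, so (4) applies. $\square$
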